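\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\SNB}{S_{\mathrm{NB}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Nambu Nonequilibrium Thermodynamics between Several Heat Baths:\\ The Sharp Range of the Lyapunov Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a piston coupled to one heat bath, the dissipation potential of Nambu nonequilibrium thermodynamics (NNET) is known to be a Lyapunov function. We determine when this remains true for any number of gas chambers that exchange heat with each other, and with baths at different temperatures, through walls of conductivity $\kappa(T)$. Either the Massieu-type potential built on the steady temperatures is a Lyapunov function for every mechanism attached to the chambers, or some damped mechanism runs periodically and has no strict Lyapunov function at all. We then find the largest ratio of bath temperatures that guarantees the first alternative when $\alpha\le T\kappa'/\kappa\le\beta$. It equals $\exp[8/(\beta-\alpha)]$ for $\alpha\le0\le\beta$ and has a closed form in the remaining cases. For a class of conductivities that includes conduction with radiation, we obtain a necessary and sufficient condition in terms of one linear differential equation. These results hold for perturbations of any size. They also give sharp positivity conditions for the continuum dissipation integral of Ball and Knowles outside the concave class covered by their theorem.
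\end{abstract}

\section{Introduction}

\subsection{Lyapunov Functions of Open Systems}

The entropy of a system that exchanges heat with its surroundings can both rise and fall. When the surroundings have a single temperature $T_b$, a monotonic quantity is recovered by subtracting the energy divided by $T_b$. This observation goes back to Duhem and is the basis of thermodynamic stability theory \cite{Duhem,Ericksen,Gurtin}.

Katagiri \cite{Katagiri} recently showed that, for a gas under a piston, this quantity is the dissipation potential $\SNB$ of Nambu nonequilibrium thermodynamics (NNET) \cite{NNET}. It is preserved by the reversible flow, it generates the irreversible flow, and its rate of increase is the total entropy production. Katagiri and Wada \cite{KW} then identified it as the stationary quasipotential of the stochastic theory. In both works the piston is in contact with one heat bath, and the conditions given for the Lyapunov property are sufficient conditions.

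\subsection{Challenges Posed by a Steady Heat Current}

Once the baths have different temperatures, the second law no longer decides the question. A steady state produces entropy at a constant positive rate, so no function of the state has the total entropy production as its derivative. The system may also work as an engine and never come to rest.

The closest earlier result is due to Ball and Knowles \cite{BK}. For a continuous body with nonuniform boundary temperature, they weighted the entropy density with the steady temperature field, which gives a form of the ballistic free energy. They proved that this functional is monotonic if $\ln\kappa$ is a concave function of $\ln T$. They also showed that monotonicity can fail if $\ln\kappa$ is sufficiently convex. Their positive result excludes the basic law $\kappa=\kappa_0+\kappa_1T^3$ for conduction with radiation, which is strictly convex in this sense.

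Later work has treated rigid conductors, where a general $\kappa(T)$ can be absorbed by changing the temperature scale \cite{BMP}, and incompressible fluids with constant conductivity \cite{DPR}. In those systems heat cannot be converted into work. The general link between storage functions and the impossibility of cyclic work is developed in dissipativity theory \cite{Willems,SJ}.

Two questions remain. For which conductivities and bath temperatures is the potential monotonic? When it is not, could another function take its place?

\subsection{Nambu Nonequilibrium Thermodynamics and the Aim of This Paper}

We answer these questions for a piston that acts on a network of gas chambers. The bath temperatures lie in an interval $[T_C,T_H]$. The potential is the lumped version of the Ball--Knowles functional, and we claim no novelty for its form. Our contributions are the following.

First, we give a necessary and sufficient condition for the Lyapunov property (Theorem~\ref{thm:alt}). If it holds, all bounded motions come to rest. If it fails at even one state, some damped mechanism has a periodic orbit, which rules out every strict Lyapunov function.

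Second, we show that this condition holds for all networks exactly when a single inequality holds on a rod (Proposition~\ref{prop:rod}). In that case the dynamics has the NNET form (Proposition~\ref{prop:grad}).

Third, we determine the optimal bound on $T_H/T_C$ in terms of the range of the exponent $T\kappa'/\kappa$ (Theorem~\ref{thm:ratio}). This is our main result. We also give an exact criterion for a class of conductivities that contains all finite sums of nonnegative powers with positive coefficients (Theorem~\ref{thm:exact}). Both results extend to continuous bodies (Proposition~\ref{prop:cont}).

Section 2 recalls the framework, and Sec.~3 describes the reversible dynamics. Section 4 adds the baths and proves the first two results. Section 5 derives the sharp conditions on the conductivity, and Sec.~6 discusses their scope.

\section{Basic Structure of Nambu Nonequilibrium Thermodynamics}

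\subsection{Nambu Bracket and the Reversible Part}

NNET splits the velocity of a state $z=(z^1,\dots,z^N)$ as $\dot z=\partial_t^{(H)}z+\partial_t^{(S)}z$. The reversible part is generated by $N-1$ Hamiltonians through the Nambu bracket \cite{Nambu}:
\begin{equation}
\partial_t^{(H)}z^a=\{z^a,H_1,\dots,H_{N-1}\}
=\frac{\partial(z^a,H_1,\dots,H_{N-1})}{\partial(z^1,\dots,z^N)} .
\end{equation}
It preserves every function of the Hamiltonians.

\subsection{Dissipation Potential and the Irreversible Part}

The irreversible part has the form
\begin{equation}\label{eq:grad}
\partial_t^{(S)}z=L\,\nabla\SNB .
\end{equation}
By Proposition 1 of Ref.~\cite{Katagiri}, $\dot S_{\mathrm{NB}}\ge0$ if the reversible part preserves $\SNB$ and the symmetric part of $L$ is positive semidefinite.

We call a function a \emph{Lyapunov function} if it is nondecreasing along every trajectory. It is \emph{strict} if, in addition, it is constant only along stationary trajectories.

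\section{Nambu Dynamics of a Piston with Several Chambers}

\subsection{State Variables and Thermodynamic Quantities}

Consider $n$ closed chambers of ideal gas, with
\begin{equation}\label{eq:gas}
U_i=C_iT_i,\qquad S_i=C_i\ln T_i+R_i\ln V_i,\qquad P_i=R_iT_i/V_i ,
\end{equation}
where $C_i,R_i>0$. Their volumes are controlled by one coordinate $q$, which ranges over an open interval or a circle.

A \emph{mechanism} consists of a mass $m>0$, a friction coefficient $\lambda>0$, and $C^2$ functions $V_i(q)>0$ and $W(q)$. The potential $W$ includes springs and the work done against a pressure reservoir. Affine functions $V_i$ describe pistons on a common rod. Periodic functions describe pistons driven by cams on a flywheel.

\subsection{Invariants and Nambu Formulation}

With $p=m\dot q$, the state is $z=(q,p,S_1,\dots,S_n)$, so $N=n+2$. We take
\begin{equation}
H_1=\frac{p^2}{2m}+\sum_iU_i\bigl(S_i,V_i(q)\bigr)+W(q),\qquad H_{i+1}=S_i .
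\end{equation}
The bracket $\{\,\cdot\,,H_1,S_1,\dots,S_n\}$ reduces to the Poisson bracket with $H_1$ in $(q,p)$. Hence
\begin{equation}\label{eq:rev}
\partial_t^{(H)}q=\frac pm,\qquad
\partial_t^{(H)}p=\sum_iP_iV_i'(q)-W'(q),\qquad
\partial_t^{(H)}S_i=0 .
\end{equation}

\section{Extension to Several Heat Baths}

\subsection{Phenomenological Model and the Dissipation Potential}

A \emph{network} is a finite graph whose nodes are the chambers and the baths. Its edges carry constants $c_{jl}=c_{lj}>0$, and every chamber is joined to some bath by a path. The bath temperatures are fixed and lie in $[T_C,T_H]\subset(0,\infty)$.

All walls have the same conductivity, a positive $C^1$ function $\kappa$ on $(0,\infty)$. Let $G'=\kappa$. Quasi-steady Fourier conduction supplies chamber $i$ with heat at the rate
\begin{equation}
Q_i(T)=\sum_lc_{il}\,[G(T_l)-G(T_i)] .
\end{equation}
A fixed fraction $f_i\ge0$ of the frictional heat enters chamber $i$, and the rest, $f_0=1-\sum_if_i\ge0$, leaves the system. The irreversible part is
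\begin{equation}\label{eq:irr}
\partial_t^{(S)}q=0,\qquad\partial_t^{(S)}p=-\lambda p,\qquad
T_i\,\partial_t^{(S)}S_i=Q_i+f_i\frac{\lambda p^2}{m}.
\end{equation}
The model of Ref.~\cite{Katagiri} has one chamber, one bath, constant $\kappa$, $f_1=1$, $V=Aq$ and $W=P_bV$.

In the variables $u_j=G(T_j)$, the equation $Q=0$ is a discrete Dirichlet problem. It has a unique solution $\xi_j=G(\theta_j)$, and the maximum principle gives $\theta_j\in[T_C,T_H]$. At a bath, $\theta_j$ is the bath temperature. On the chambers we have
\begin{equation}
Q=-K(u-\xi),
\end{equation}
where the Dirichlet Laplacian $K$ is symmetric and positive definite. In particular, the Jacobian $Q'(\theta)=-K\diag(\kappa(\theta_i))$ is invertible.

We define
\begin{equation}
\SNB=\frac1{T_C}\Bigl(\sum_i\theta_iS_i-H_1\Bigr).
\end{equation}
The reversible part preserves this function. Since $\dot H_1=\sum_iQ_i-f_0\lambda p^2/m$, we obtain
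\begin{equation}\label{eq:balance}
T_C\,\dot S_{\mathrm{NB}}=D(T)+\rho(T)\frac{\lambda p^2}{m},
\end{equation}
where
\begin{equation}
D(T)=\sum_i\Bigl(\frac{\theta_i}{T_i}-1\Bigr)Q_i(T),\qquad
\rho(T)=f_0+\sum_if_i\frac{\theta_i}{T_i}>0 .
\end{equation}
Note that $D(\theta)=0$, $\nabla D(\theta)=0$ and $\rho(\theta)=1$.

The weights $\theta_i$ are forced. If $\sum_ia_iS_i-H_1$ is a Lyapunov function, then setting $p=0$ shows that $\sum_i(a_i/T_i-1)Q_i\ge0$. This expression vanishes at $T=\theta$, so its gradient vanishes there too. The invertibility of $Q'(\theta)$ gives $a_i=\theta_i$.

\subsection{Lyapunov Property or Self-Oscillation}

By Eq.~\eqref{eq:gas},
\begin{equation}\label{eq:coercive}
-T_C\SNB=\frac{p^2}{2m}+\sum_iC_i(T_i-\theta_i\ln T_i)+F(q),
\end{equation}
where $F=W-\sum_iR_i\theta_i\ln V_i$. The steady states are given by $p=0$, $T=\theta$ and $F'(q)=0$. The sign of $D$, which does not involve the mechanism, decides whether they are always approached.

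\begin{thm}[Lyapunov property or self-oscillation]\label{thm:alt}
Fix the network, the gases and the fractions $f_i$.

(a) Suppose that $D\ge0$ everywhere. Then $\SNB$ is a Lyapunov function for every mechanism, and every trajectory with compact closure approaches the set of steady states. In particular, no mechanism has a nonconstant periodic orbit. If $F$ has compact sublevel sets and a single critical point, the steady state is globally asymptotically stable.

(b) Suppose that $D(\widehat T)<0$ for some $\widehat T$. Then $\SNB$ is not a Lyapunov function for any mechanism. Moreover, some mechanism has a nonconstant periodic orbit, and therefore has no strict Lyapunov function.
\end{thm}

\begin{proof}
(a) Monotonicity follows from Eq.~\eqref{eq:balance}. The limit set of a trajectory with compact closure is compact and invariant, and $\SNB$ is constant on it. On this set we therefore have $p=0$ and $C_i\dot T_i=Q_i$, so that
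\[
\frac{d}{dt}\,(u-\xi)\cdot K(u-\xi)=-2\sum_i\frac{\kappa(T_i)}{C_i}Q_i^2 .
\]
At a point of the limit set where $(u-\xi)\cdot K(u-\xi)$ is largest, this derivative vanishes. There $Q=0$, so the largest value is zero. Thus $T=\theta$ on the whole limit set, and $\dot p=0$ gives $F'(q)=0$.

Under the additional hypothesis, the function \eqref{eq:coercive} has compact sublevel sets and a strict minimum at the only steady state. This gives stability and global attraction.

(b) The first claim follows from Eq.~\eqref{eq:balance} at $p=0$, $T=\widehat T$. For the second, we construct a temperature cycle and then a flywheel that follows it.

Choose a smooth function $\chi:\mathbb R\to[0,1]$, supported in $(0,1)$, that equals $1$ on so much of this interval that
\[
d=\int_0^1D\bigl(\theta+\chi(s)(\widehat T-\theta)\bigr)\,ds<0 .
\]
For $\tau\in(0,\infty)^n$ and $0<\varepsilon<1$, let $T(t)=\tau+\chi(t/\varepsilon)(\widehat T-\tau)$ on $[0,1]$, extended periodically. The time average of a function $\psi(T)$ is
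\[
\langle\psi\rangle=(1-\varepsilon)\psi(\tau)+\varepsilon\int_0^1\psi\bigl(\tau+\chi(s)(\widehat T-\tau)\bigr)\,ds .
\]
The right-hand side makes sense for either sign of $\varepsilon$. Consider the following $n+1$ equations for $\tau$ and a real number $w$:
\begin{equation}\label{eq:cycle}
\Bigl\langle\frac{Q_i+f_iw}{T_i}\Bigr\rangle=0\quad(i=1,\dots,n),\qquad\langle D+w\rho\rangle=0 .
\end{equation}
They hold at $(\varepsilon,\tau,w)=(0,\theta,0)$. At this point their Jacobian in $(\tau,w)$ is block triangular, with the invertible diagonal blocks $\diag(1/\theta_i)Q'(\theta)$ and $1$. The implicit function theorem gives a solution $\tau(\varepsilon),w(\varepsilon)$, and differentiating the last equation gives $w'(0)=-d>0$. Fix a small $\varepsilon>0$, so that $w>0$.

By the first $n$ equations, the functions
\[
S_i(t)=\int_0^t\frac{Q_i+f_iw}{T_i}\,dt',\qquad
V_i(t)=\exp\frac{S_i(t)-C_i\ln T_i(t)}{R_i}
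\]
are periodic. Put $P_i(t)=R_iT_i(t)/V_i(t)$. Multiplying the $i$th equation in \eqref{eq:cycle} by $\theta_i$, summing, and subtracting the last equation gives $\langle\sum_iQ_i\rangle=f_0w$. The first law, $P_i\dot V_i=Q_i+f_iw-C_i\dot T_i$, then shows that $\sum_iP_i\dot V_i$ has mean $w$.

Now take $q\in\mathbb R/\mathbb Z$, the volumes $V_i(q)$ just defined, $m=1$, $\lambda=w$, and
\[
W'(q)=\sum_iP_i(q)V_i'(q)-w .
\]
The right-hand side has mean zero, so $W$ is single valued. By construction, $q=t$, $p=1$, $S_i=S_i(t)$ solves the full dynamics given by Eqs.~\eqref{eq:rev} and \eqref{eq:irr}. Any Lyapunov function is constant on this periodic orbit.
\end{proof}

\subsection{Reduction of All Networks to a Single Rod}

Let $r_j=\theta_j/T_j$, which equals $1$ at the baths. Summation by parts gives
\begin{equation}\label{eq:edges}
D=\sum_{\text{edges }\{j,l\}}c_{jl}\,(r_j-r_l)(u_l-u_j).
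\end{equation}
If all baths have the same temperature, every term is nonnegative. Then $\dot S_{\mathrm{NB}}$ is the total entropy production, with the escaping frictional heat assigned to the baths. Theorem~\ref{thm:alt} thus recovers the Lyapunov property of Ref.~\cite{Katagiri} and adds global convergence for that piston.

From now on $T_C<T_H$, and the terms in Eq.~\eqref{eq:edges} can have either sign. Write $\Theta=G^{-1}$, $\xi_C=G(T_C)$ and $\xi_H=G(T_H)$. A \emph{profile} is a Lipschitz function $u(\xi)$ on $[\xi_C,\xi_H]$, with values in the range of $G$, that equals $\xi$ at both ends. It describes a temperature distribution in a rod whose points are labelled by their steady value of $G$. Define
\begin{equation}\label{eq:rod}
I[u]=-\int_{\xi_C}^{\xi_H}u'\Bigl(\frac{\Theta(\xi)}{\Theta(u)}\Bigr)'d\xi
=\int_{\xi_C}^{\xi_H}\Bigl[\frac{\Theta(\xi)\Theta'(u)}{\Theta(u)^2}\,u'^2-\frac{\Theta'(\xi)}{\Theta(u)}\,u'\Bigr]d\xi .
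\end{equation}

\begin{prop}[Reduction to a rod]\label{prop:rod}
The following statements are equivalent.

(i) $I[u]\ge0$ for every profile.

(ii) $D\ge0$ for every chain of chambers with equal conductances that joins a bath at $T_C$ to a bath at $T_H$.

(iii) For every network with baths in $[T_C,T_H]$, we have $D(T)>0$ for $T\ne\theta$, and the Hessian of $D$ at $\theta$ is positive definite.
\end{prop}

When these statements hold, we say that $\kappa$ is \emph{passive} on $[T_C,T_H]$.

\begin{proof}
Call an edge \emph{flat} if $\xi_j=\xi_l$. Orient every other edge toward larger $\xi$, and assign it the current $c_{jl}(\xi_l-\xi_j)>0$. This current is conserved at each chamber and has no directed cycles. Any edge carrying current can therefore be extended to a directed path from a bath to a bath. Subtracting the smallest current on that path and repeating, we write the current as a finite sum of constant currents $J_\Gamma>0$ on such paths $\Gamma$.

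Let $u_\Gamma$ be the piecewise affine function through the points $(\xi_j,u_j)$ of $\Gamma$, extended by $u_\Gamma=\xi$ to the rest of $[\xi_C,\xi_H]$. A step from $j$ to $l$ contributes $(r_j-r_l)(u_l-u_j)/(\xi_l-\xi_j)$ to $I[u_\Gamma]$. Hence
\begin{equation}\label{eq:paths}
D=\sum_\Gamma J_\Gamma\,I[u_\Gamma]+\sum_{\text{flat edges}}c_{jl}\,\theta_j\Bigl(\frac1{T_j}-\frac1{T_l}\Bigr)\bigl[G(T_l)-G(T_j)\bigr].
\end{equation}

Assume (ii). In a chain with equal conductances the $\xi_j$ are equally spaced, so $I\ge0$ on the equally spaced piecewise affine interpolants of any profile. These converge uniformly, and their derivatives converge in $L^2$. This proves (i).

Assume (i). Then every term in Eq.~\eqref{eq:paths} is nonnegative. If $I[u_\Gamma]=0$, then $u_\Gamma$ minimizes $I$. The Weierstrass--Erdmann condition says that the derivative of the integrand with respect to $u'$ is continuous along a minimizer. Since the coefficient of $u'^2$ is positive, $u_\Gamma$ has no corners, and so $u_\Gamma=\xi$. Thus $D=0$ forces $T_j=\theta_j$ at both ends of every nonflat edge, and $T_j=T_l$ across every flat edge. Every chamber is connected to a bath, so $T=\theta$.

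For the Hessian, expand $I[\xi+\varepsilon v]=\varepsilon^2I_2[v]+o(\varepsilon^2)$, where
\[
I_2[v]=\int v'\,(v\,\Theta'/\Theta)'\,d\xi\ge0 .
\]
The coefficient of $v'^2$ is again positive. The same corner argument shows that $I_2[v]>0$ for every nonzero piecewise affine $v$ vanishing at the ends. A flat edge contributes $c_{jl}\kappa(\theta_j)(\delta T_j-\delta T_l)^2/\theta_j$ at second order. Connectivity now gives positive definiteness, which proves (iii). Finally, (iii) contains (ii).
\end{proof}

\subsection{Gradient-Flow Representation}

Passivity also gives the structure required by NNET.

\begin{prop}[NNET form]\label{prop:grad}
Let $\kappa$ be passive on $[T_C,T_H]$. For every network with baths in this interval and every mechanism, $\SNB$ is a strict Lyapunov function. Equation~\eqref{eq:irr} has the form \eqref{eq:grad} with a continuous matrix $L$ whose symmetric part is positive semidefinite.
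\end{prop}

\begin{proof}
If $\SNB$ is constant along a trajectory, Eq.~\eqref{eq:balance} and Proposition~\ref{prop:rod} give $p=0$ and $T=\theta$. The trajectory is then stationary.

We write $L=L_{\mathrm{fric}}+L_{\mathrm{heat}}$. Let $e_p$ and $e_{S_i}$ be the coordinate vectors. Extending the friction channel of Ref.~\cite{Katagiri}, put
\[
L_{\mathrm{fric}}=\frac{\lambda mT_C}{\rho}\,vv^{\mathsf T},\qquad
v=e_p-\sum_i\frac{f_i\,p}{mT_i}\,e_{S_i}.
\]
Since $v\cdot\nabla\SNB=-\rho p/(mT_C)$, this matrix produces the friction terms.

For the heat terms, put $g_i=Q_i/T_i$. We have $\partial\SNB/\partial S_i=(\theta_i-T_i)/T_C$ and $g\cdot(\theta-T)=D$. It suffices to find $M(T)$ with $g=M(\theta-T)$ and to let $L_{\mathrm{heat}}=T_CM$ act on the entropy components. Two choices are
\[
M_0=-\int_0^1g'\bigl(\theta+s(T-\theta)\bigr)\,ds,\qquad M_1=\frac{gg^{\mathsf T}}{D}\quad(T\ne\theta).
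\]
The second is a standard device for writing a system with a Lyapunov function in gradient form; see Refs.~\cite{MQR,BCF}. It is positive semidefinite because $D>0$. The symmetric part of $M_0(\theta)$ is half the Hessian of $D$, so the symmetric part of $M_0$ is positive definite near $\theta$. A convex combination of $M_0$ and $M_1$, with a continuous cutoff supported in that neighborhood and equal to one near $\theta$, gives the required $M$.
\end{proof}

\section{Sharp Conditions on the Conductivity}

\subsection{An Exact Identity for the Dissipation}

We now use the logarithms of the steady and actual temperatures, $x=\ln\Theta(\xi)$ and $X=\ln\Theta(u)$. Put
\[
k(x)=\kappa(e^x),\qquad\nu(x)=\frac{k'(x)}{k(x)},\qquad x_C=\ln T_C,\qquad x_H=\ln T_H .
\]
Thus $\nu$ is the local exponent $T\kappa'/\kappa$. Primes now denote $d/dx$, and $k$ and $\nu$ are evaluated at $x$ unless indicated otherwise. Equation~\eqref{eq:rod} becomes
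\begin{equation}\label{eq:log}
I=\int_{x_C}^{x_H}\frac{k(X)}{k(x)}\,X'(X'-1)\,dx .
\end{equation}

The key step is a change of unknown that puts this nonlinear functional in quadratic form with a controlled coefficient. Define
\begin{equation}\label{eq:YZ}
Y=\int_x^{X}\sqrt{k(s)}\,ds,\qquad Z=\int_x^{X}k(s)\,ds .
\end{equation}
Both vanish at the endpoints. We have $\sqrt{k(X)}\,X'=Y'+\sqrt k$ and $k(X)X'=Z'+k$. Therefore
\begin{align}
\frac{k(X)}{k}X'(X'-1)&=\frac{Y'^2}{k}+\frac{2Y'}{\sqrt k}-\frac{Z'}{k}\notag\\
&=\frac{Y'^2-\nu\,(Z-\sqrt k\,Y)}{k}+\Bigl(\frac{2Y}{\sqrt k}-\frac Zk\Bigr)' .\label{eq:id1}
\end{align}

For fixed $x$, let $s(y)$ be the inverse of $y=\int_x^s\sqrt k$. Then $\frac{d}{dy}\sqrt{k(s(y))}=\nu(s(y))/2$ and $Z=\int_0^Y\sqrt{k(s(y))}\,dy$. Taylor's formula with integral remainder gives
\begin{equation}\label{eq:mu}
Z-\sqrt k\,Y=\frac{\mu}{4}\,Y^2,\qquad
\mu=2\int_0^1(1-t)\,\nu\bigl(s(tY)\bigr)\,dt .
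\end{equation}
The coefficient $\mu$ depends on the profile, but it is always an average of values of $\nu$. We have proved the exact identity
\begin{equation}\label{eq:E}
I=E_\mu[Y],\qquad
E_\mu[Y]:=\int_{x_C}^{x_H}\Bigl(Y'^2-\frac{\nu\mu}{4}Y^2\Bigr)\frac{dx}{k}.
\end{equation}
Below, $E_\nu$ and $E_\beta$ denote the quadratic forms obtained by replacing $\mu$ with the function $\nu$ or a constant $\beta$. They act on Lipschitz functions that vanish at both ends.

As in the field theory used by Ball and Knowles, positivity is proved by removing a total derivative. For any $C^1$ function $\sigma(x)$, direct expansion gives Picone's identity
\begin{equation}\label{eq:picone}
\frac{Y'^2-\frac14\nu\mu Y^2}{k}
=\frac{(Y'-\sigma Y)^2}{k}
-\Bigl(\sigma'+\sigma^2-\nu\sigma+\frac{\nu\mu}4\Bigr)\frac{Y^2}{k}
+\Bigl(\frac{\sigma Y^2}{k}\Bigr)' .
\end{equation}

\begin{lem}\label{lem:tests}
(a) Suppose that for every small $\varepsilon>0$ there is $\sigma\in C^1[x_C,x_H]$ such that
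\begin{equation}\label{eq:ric}
\sigma'+\sigma^2-\nu\sigma+\tfrac14\nu\mu\le\varepsilon\quad\text{on }[x_C,x_H]
\end{equation}
for every number $\mu$ in the range $\nu(\mathbb R)$. Then $\kappa$ is passive.

(b) If $E_\nu$ takes a negative value, then $\kappa$ is not passive.

(c) If $\nu(x)\to\beta\in(0,\infty)$ as $x\to\infty$, and $E_\beta$ takes a negative value, then $\kappa$ is not passive.
\end{lem}

\begin{proof}
(a) Equations~\eqref{eq:E} and \eqref{eq:picone} give $I\ge-\varepsilon\int Y^2/k\,dx$. Let $\varepsilon\to0$.

(b) Suppose $E_\nu[Y_1]<0$. For small $a>0$, Eq.~\eqref{eq:YZ} with $Y=aY_1$ defines a profile. By Eq.~\eqref{eq:mu}, $\mu\to\nu$ as $a\to0$. Hence $I/a^2\to E_\nu[Y_1]<0$.

(c) Suppose $E_\beta[Y_1]<0$. Replacing $Y_1$ by $|Y_1|$, we may assume $Y_1\ge0$. Since $\int^\infty\sqrt k=\infty$, the choice $Y=aY_1$ defines a profile for every $a>0$. Wherever $Y_1>0$, we have $s(taY_1)\to\infty$ as $a\to\infty$ for each $t>0$, and so $\mu\to\beta$. The function $\nu$ is bounded on $[x_C,\infty)$, so dominated convergence gives $I/a^2\to E_\beta[Y_1]<0$.
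\end{proof}

\subsection{The Optimal Ratio of Bath Temperatures}

Suppose we know only that $\alpha\le\nu\le\beta$, where $\alpha<\beta$. The worst case in Eq.~\eqref{eq:ric} is described by
\[
h(\sigma)=\max_{\nu,\mu\in[\alpha,\beta]}\Bigl(\sigma^2-\nu\sigma+\frac{\nu\mu}{4}\Bigr),\qquad
\ell(\alpha,\beta)=\int_{-\infty}^\infty\frac{d\sigma}{h(\sigma)} .
\]
A maximal solution of $\sigma'=-h(\sigma)$ runs from $+\infty$ to $-\infty$ over an interval of length $\ell$. This length can be computed explicitly.

If $\alpha\le0\le\beta$, the maximum is attained at $\mu=\nu=\alpha$ or $\mu=\nu=\beta$. Thus
\[
h(\sigma)=\Bigl(|\sigma-\sigma_0|+\frac{\beta-\alpha}4\Bigr)^2,\qquad\sigma_0=\frac{\alpha+\beta}{4}.
\]
If $0<\alpha<\beta$, the maximum is attained at $\mu=\beta$. With $\sigma_0=\beta/4$,
\[
h(\sigma)=
\begin{cases}
(\sigma-\beta/2)^2,&\sigma\le\sigma_0,\\
(\sigma-\alpha/2)^2+\alpha(\beta-\alpha)/4,&\sigma\ge\sigma_0 .
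\end{cases}
\]
In both cases $h>0$, and the maximizing $\nu$ is $\alpha$ for $\sigma>\sigma_0$ and $\beta$ for $\sigma<\sigma_0$. Changing the signs of $\sigma,\nu,\mu$ covers the remaining case. Integration gives
\begin{equation}\label{eq:ell}
\ell(\alpha,\beta)=
\begin{cases}
\dfrac{8}{\beta-\alpha},&\alpha\le0\le\beta,\\[2.5ex]
\dfrac4\beta+\dfrac{4\arcsin\sqrt{\alpha/\beta}}{\sqrt{\alpha(\beta-\alpha)}},&0<\alpha<\beta,\\[2.5ex]
\ell(-\beta,-\alpha),&\alpha<\beta<0 .
\end{cases}
\end{equation}

\begin{thm}[Optimal temperature ratio]\label{thm:ratio}
Let $\alpha<\beta$, and consider the conductivities with $\alpha\le T\kappa'(T)/\kappa(T)\le\beta$ for all $T>0$.

(a) If $\ln(T_H/T_C)\le\ell(\alpha,\beta)$, all of them are passive on $[T_C,T_H]$. Hence $\SNB$ is a strict Lyapunov function for every network with baths in this interval and every mechanism.

(b) If $\ln(T_H/T_C)>\ell(\alpha,\beta)$, some smooth conductivity in this class is not passive. For it, there are a chain between baths at $T_C$ and $T_H$ and a damped mechanism that has a nonconstant periodic orbit.
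\end{thm}

\begin{proof}
(a) For small $\varepsilon>0$, the equation $\sigma'=-h(\sigma)+\varepsilon$ has a solution on an open interval of length $\int d\sigma/(h-\varepsilon)>\ell$. We place this interval so that it contains $[x_C,x_H]$. Then Eq.~\eqref{eq:ric} holds, and we apply Lemma~\ref{lem:tests}(a) and Proposition~\ref{prop:grad}.

(b) The functional \eqref{eq:log} is unchanged if we replace $k(x)$ by $k(-x)$ and $X(x)$ by $-X(-x)$ and reflect the interval. This reverses the sign of the exponent, so it suffices to treat the first two cases of Eq.~\eqref{eq:ell}.

Solve $\sigma'=-h(\sigma)$ on a maximal interval $(x_1,x_2)$ with $x_C<x_1<x_2<x_H$. Let $x_0$ be the point where $\sigma=\sigma_0$. Define
\[
\nu=\alpha\ \text{ for }x<x_0,\qquad\nu=\beta\ \text{ for }x>x_0,\qquad k=\exp\textstyle\int\nu .
\]
Put $\mu_0=\nu$ if $\alpha\le0\le\beta$, and $\mu_0=\beta$ if $\alpha>0$. These choices attain the maximum that defines $h(\sigma(x))$. Consequently $Y_0=\exp\int\sigma$ solves
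\[
Y_0''-\nu Y_0'+\tfrac14\nu\mu_0Y_0=0\quad\text{on }(x_1,x_2).
\]
This linear equation has constant coefficients on each side of $x_0$, so $Y_0$ and $Y_0'$ extend continuously to $x_1$ and $x_2$. Since $\sigma=Y_0'/Y_0$ diverges at these points, $Y_0$ vanishes there, with nonzero slope.

Extend $Y_0$ by zero. Integration by parts gives $E_{\mu_0}[Y_0]=0$. Because $Y_0$ has a corner at $x_1$, it does not minimize $E_{\mu_0}$. Hence $E_{\mu_0}[Y_1]<0$ for some $Y_1$.

Now smooth the jump of $\nu$ in a small neighborhood of $x_0$, keeping its values in $[\alpha,\beta]$, and update $k$ and $\mu_0$ accordingly. The strict inequality persists. The resulting conductivity is not passive, by Lemma~\ref{lem:tests}(b) in the first case and Lemma~\ref{lem:tests}(c) in the second. Proposition~\ref{prop:rod} supplies a chain on which $D$ takes a negative value, and Theorem~\ref{thm:alt}(b) supplies the periodic orbit.
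\end{proof}

For infinitesimal perturbations, the constant $8/(\beta-\alpha)$ is the one given by Opial's inequality \cite{Opial}. Theorem~\ref{thm:ratio} shows that for $\alpha\le0\le\beta$ the same constant governs perturbations of every size. For $\alpha>0$ the threshold is smaller, and it is set by large perturbations.

A pure power law is passive for all bath temperatures, since $\sigma=\nu/2$ satisfies Eq.~\eqref{eq:ric}. This includes the cooling laws of Newton and Stefan and agrees with Ref.~\cite{BK}.

\subsection{An Exact Criterion for a Given Conductivity}

When the exponent approaches its supremum at high temperature, the sufficient and necessary tests of Lemma~\ref{lem:tests} coincide.

\begin{thm}[Exact criterion]\label{thm:exact}
Suppose that $\nu\ge0$ on $[x_C,x_H]$, that $\nu\le\beta$ everywhere, and that $\nu(x)\to\beta\in(0,\infty)$ as $x\to\infty$. Then $\kappa$ is passive on $[T_C,T_H]$ if and only if the solution of
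\begin{equation}\label{eq:jacobi}
y''-\nu y'+\frac{\beta}{4}\,\nu y=0,\qquad y(x_C)=0,\quad y'(x_C)=1,
\end{equation}
has no zero in $(x_C,x_H)$.
\end{thm}

\begin{proof}
Equation~\eqref{eq:jacobi} is the Euler--Lagrange equation of $E_\beta$. By Jacobi's theorem \cite[Ch.~XI]{Hartman}, $E_\beta\ge0$ exactly when $y$ has no zero in the open interval. If $y$ has such a zero, Lemma~\ref{lem:tests}(c) shows that $\kappa$ is not passive.

Otherwise $E_\beta[Y]+\varepsilon\int Y^2/k\,dx$ is positive definite for every $\varepsilon>0$. By the same theory, its Euler--Lagrange equation has a solution $y_\varepsilon$ that is positive on the closed interval. The function $\sigma=y_\varepsilon'/y_\varepsilon$ satisfies $\sigma'+\sigma^2-\nu\sigma+\beta\nu/4=\varepsilon$. Since $\nu\mu\le\nu\beta$, Eq.~\eqref{eq:ric} holds.
\end{proof}

The hypotheses hold for every nonconstant finite sum $\kappa=\sum_ja_jT^{\beta_j}$ with $a_j>0$ and $\beta_j\ge0$, taking $\beta=\max_j\beta_j$. If two different powers occur, $\ln\kappa$ is strictly convex in $\ln T$, so the concavity theorem of Ref.~\cite{BK} does not apply.

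\subsection{Conduction with Radiation}

Let $\kappa=\kappa_0[1+(T/T_0)^3]$ and $s=\frac32(x-\ln T_0)$. Then $\beta=3$ and $\nu=\frac32(1+\tanh s)$. The substitution $y=\sqrt k\,\varphi$ removes the first derivative from Eq.~\eqref{eq:jacobi} and leaves the potential
\[
\frac{\nu(3-\nu)}4+\frac{\nu'}2=\frac{27}{16}\sech^2s .
\]
In the variable $s$, the equation is therefore
\begin{equation}\label{eq:PT}
\frac{d^2\varphi}{ds^2}+\frac34\sech^2\!s\;\varphi=0 .
\end{equation}
This is Legendre's equation of degree $1/2$ in $\tanh s$. Let $s_*$ be the first positive zero of its even solution, and put $\mathcal R_*=e^{4s_*/3}$.

\begin{prop}[Critical ratio for conduction with radiation]
This conductivity is passive for every $T_0$ if and only if $T_H/T_C\le\mathcal R_*$. The critical ratio satisfies $e^{8/3}\le\mathcal R_*<e^3$.
\end{prop}

\begin{proof}
Normalize the even solution by $\varphi(0)=1$, so that
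\[
\varphi(s)=1-\frac34\int_0^s(s-t)\sech^2t\;\varphi(t)\,dt .
\]
Suppose $\varphi\ge0$ on $[0,9/4]$, and write $\Lambda=\ln\cosh s$. Successive substitution gives $\varphi\le1$, then $\varphi\ge1-\frac34\Lambda$, and then
\[
\varphi\le1-\frac3{16}\Lambda+\frac9{32}\,(\Lambda^2-s^2).
\]
At $s=9/4$ we have $1.56<\Lambda<1.57$, and the right-hand side is below $-0.02$. This contradiction shows that $s_*$ exists and that $s_*<9/4$. Hence $\mathcal R_*<e^3$.

By Theorem~\ref{thm:exact}, passivity means that the form $\int(\psi_s^2-\frac34\sech^2\!s\,\psi^2)\,ds$ is nonnegative for functions $\psi$ vanishing at the ends of an interval of length $\frac32\ln(T_H/T_C)$. The position of this interval is set by $T_0$. Replacing $|\psi|$ by its symmetric decreasing rearrangement does not increase the form \cite{LL}. The worst interval is thus centered at $s=0$, which corresponds to $T_0=\sqrt{T_CT_H}$. There the form is nonnegative exactly when the length is at most $2s_*$. This proves the first assertion. The lower bound follows from Theorem~\ref{thm:ratio}(a) with $(\alpha,\beta)=(0,3)$.
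\end{proof}

Conduction alone, or radiation alone, thus never drives a machine of the type considered here. Their sum cannot do so when $T_H/T_C\le14$. For a suitable $T_0$, it can do so whenever $T_H/T_C\ge21$.

\subsection{Extension to Continuous Bodies}

Let $\Omega$ be a bounded Lipschitz domain, part of whose boundary may be insulated. Let $\theta\in C^2(\overline\Omega)$ take values in $[T_C,T_H]$, solve $\nabla\cdot(\kappa(\theta)\nabla\theta)=0$, and have zero normal derivative on the insulated part. The dissipation integral of Ball and Knowles is
\[
I_\Omega[T]=-\int_\Omega\kappa(T)\,\nabla T\cdot\nabla\frac{\theta}{T},
\]
where $T$ is a positive Lipschitz function on $\overline\Omega$ that equals $\theta$ on the remaining boundary. In thermoelasticity, this integral is the rate of decrease of their free energy along smooth motions \cite{BK}. The identity of Sec.~5.1 is pointwise, so it applies here as well.

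\begin{prop}[Continuous bodies]\label{prop:cont}
If the condition of Theorem~\ref{thm:ratio}(a) holds, or the criterion of Theorem~\ref{thm:exact} is satisfied, then $I_\Omega\ge0$ for all such $\Omega$, $\theta$ and $T$. If $\kappa$ is not passive, then $I_\Omega$ takes a negative value on a rectangular block. The conditions of both theorems are therefore sharp for continuous bodies too.
\end{prop}

\begin{proof}
Regard $x=\ln\theta$ and $X=\ln T$ as functions on $\Omega$, and define $Y,Z,\mu$ by Eqs.~\eqref{eq:YZ} and \eqref{eq:mu}. The integrand of $I_\Omega$ is $\theta\,k(X)\nabla X\cdot(\nabla X-\nabla x)$. We have
\[
\sqrt{k(X)}\,\nabla X=\nabla Y+\sqrt k\,\nabla x,\qquad k(X)\nabla X=\nabla Z+k\nabla x .
\]
The computations \eqref{eq:id1} and \eqref{eq:picone} turn the integrand into
\[
\theta\,|\nabla Y-\sigma Y\nabla x|^2
-\theta\Bigl(\sigma'+\sigma^2-\nu\sigma+\frac{\nu\mu}4\Bigr)Y^2|\nabla x|^2
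+\nabla\Phi\cdot\kappa(\theta)\nabla\theta ,
\]
where $\Phi=2Y/\sqrt k-Z/k+\sigma Y^2/k$. The last term integrates to zero, because $\kappa(\theta)\nabla\theta$ is divergence free and, at each boundary point, either $\Phi$ or the normal flux vanishes. The proofs of both theorems provide functions $\sigma$ satisfying Eq.~\eqref{eq:ric}. Letting $\varepsilon\to0$ gives $I_\Omega\ge0$.

Conversely, hold two opposite faces of a block at $T_C$ and $T_H$ and insulate the others. Then $G(\theta)$ is affine in the coordinate normal to those faces. For temperatures depending only on this coordinate, $I_\Omega$ is a positive multiple of $I[u]$.
\end{proof}

\section{Discussion and Conclusion}

\subsection{Conclusions of This Study}

The Lyapunov structure found in Ref.~\cite{Katagiri} for one bath persists in the presence of steady heat currents, within a range that we have determined sharply. Inside this range the Massieu-type potential generates the irreversible flow, and bounded motions come to rest. Beyond it, there are systems that run periodically against friction, and no change of potential restores a strict Lyapunov function for them.

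The meaning of the potential changes when the baths differ. Its derivative is no longer the total entropy production, but it still bounds the available work. If the piston delivers power to an external load, that power is added to the right-hand side of Eq.~\eqref{eq:balance}. For a passive conductivity, the work delivered in any process is therefore at most $T_C$ times the increase of $\SNB$.

\subsection{Discussion: Idealizations of the Model}

The balance \eqref{eq:balance} uses only $T_i=\partial U_i/\partial S_i>0$. The monotonicity results thus hold for any equation of state, including van der Waals fluids. The ideal gas was used for the convergence statement and for the construction of the periodic orbit.

We assumed that all walls share one conductivity, up to constant factors. The bound in Theorem~\ref{thm:ratio} is optimal for the whole class of exponents, and an individual conductivity may remain passive beyond it. In particular, the concave conductivities of Ball and Knowles are passive for every ratio, so their theorem and ours are complementary.

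The flywheel in Theorem~\ref{thm:alt}(b) is designed for the given network, and we have not shown that its periodic orbit is attracting. Proposition~\ref{prop:cont} concerns the dissipation inequality and does not address the existence of solutions of the continuum equations.

\subsection{Future Work}

It would be useful to know the smallest number of chambers needed for self-oscillation at a given temperature ratio, and when the oscillation can be made stable. Another question is whether Eq.~\eqref{eq:E} leads to an explicit criterion for individual conductivities outside the class of Theorem~\ref{thm:exact}.

\begin{thebibliography}{99}
\bibitem{Duhem} P.~Duhem, \emph{Trait\'e d'\'Energ\'etique ou de Thermodynamique G\'en\'erale}, Gauthier-Villars, Paris (1911).
\bibitem{Ericksen} J.~L. Ericksen, A thermo-kinetic view of elastic stability theory, Int. J. Solids Struct. \textbf{2}, 573 (1966).
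\bibitem{Gurtin} M.~E. Gurtin, Thermodynamics and stability, Arch. Rational Mech. Anal. \textbf{59}, 63 (1975).
\bibitem{Katagiri} S.~Katagiri, Nambu nonequilibrium thermodynamics and the Lyapunov structure of open systems, arXiv:2606.05231.
\bibitem{NNET} S.~Katagiri, Y.~Matsuoka and A.~Sugamoto, Nambu non-equilibrium thermodynamics: Axiomatic formulation and foundation, arXiv:2508.00207.
\bibitem{KW} S.~Katagiri and T.~Wada, Information entropy and dissipation potential in stochastic Nambu nonequilibrium thermodynamics, arXiv:2610.03790.
\bibitem{BK} J.~M. Ball and G.~Knowles, Lyapunov functions for thermomechanics with spatially varying boundary temperatures, Arch. Rational Mech. Anal. \textbf{92}, 193 (1986).
\bibitem{BMP} M.~Bul\'\i\v cek, J.~M\'alek and V.~Pr\r u\v sa, Thermodynamics and stability of non-equilibrium steady states in open systems, arXiv:1709.05968.
\bibitem{DPR} M.~Dostal\'\i k, V.~Pr\r u\v sa and K.~R. Rajagopal, Unconditional finite amplitude stability of a fluid in a mechanically isolated vessel with spatially non-uniform wall temperature, arXiv:1905.09394.
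\bibitem{Willems} J.~C. Willems, Dissipative dynamical systems, Part I: General theory, Arch. Rational Mech. Anal. \textbf{45}, 321 (1972).
\bibitem{SJ} A.~van der Schaft and D.~Jeltsema, Limits to energy conversion, arXiv:2006.15953.
\bibitem{Nambu} Y.~Nambu, Generalized Hamiltonian dynamics, Phys. Rev. D \textbf{7}, 2405 (1973).
\bibitem{MQR} R.~I. McLachlan, G.~R.~W. Quispel and N.~Robidoux, Unified approach to Hamiltonian systems, Poisson systems, gradient systems, and systems with Lyapunov functions or first integrals, Phys. Rev. Lett. \textbf{81}, 2399 (1998).
\bibitem{BCF} T.~B\'arta, R.~Chill and E.~Fa\v sangov\'a, Every ordinary differential equation with a strict Lyapunov function is a gradient system, Monatsh. Math. \textbf{166}, 57 (2012).
\bibitem{Opial} Z.~Opial, Sur une in\'egalit\'e, Ann. Polon. Math. \textbf{8}, 29 (1960).
\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York (1964).
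\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society (2001), Theorem 3.4 and Lemma 7.17.
\end{thebibliography}

\end{document}
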